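\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ho}{\mathsf H}
\newcommand{\jt}{\langle t\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Friction and Run-Away in an Ideal Bose Gas\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it ``Every body perseveres in its state of rest, or of uniform motion in a right line, unless it is compelled to change that state by forces impressed thereon.''} --- Newton

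\section*{Abstract}
We consider a heavy tracer particle fully coupled to an ideal Bose--Einstein condensate in three dimensions, the C-model of Fr\"ohlich, Gang and Soffer. Let the interaction be any non-zero, smooth, spherically symmetric potential of finite range without bound states or zero-energy resonances. We prove that the velocity of the particle tends to zero for every initial condition of finite energy. If the scattering length is non-zero, the gas resolves, in the energy norm, into a static profile around the particle and a free wave. No smallness and no Fermi golden rule condition is assumed. If there are bound states, then either the velocity tends to zero or the particle captures an unbounded number of atoms. These results allow a dipolar term in the potential, and with such a term we show that unbounded capture does occur. A quadrupolar term can remove friction altogether.

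\tableofcontents

\section{Introduction}
A body moving through a medium slows down, although the equations for body and medium together are reversible and conserve energy. The usual explanation is that the body emits waves which escape to infinity. To turn this into a theorem about all initial conditions, one must show that the body has no way of moving without emitting waves. We do this for a particle in an ideal Bose gas. For other mechanical models of friction see \cite{BD,CMP}.

Fr\"ohlich, Gang and Soffer \cite{FGS1,FGS2} describe a heavy particle in a dense Bose gas by Newton's equation coupled to an equation for the condensate wave function $\alpha$. For an ideal gas, and in suitable units, their equations are
\begin{align}
\dot X_t&=\frac{P_t}{M},\qquad \dot P_t=-\nabla V(X_t)+\int \nabla W(x-X_t)\,|\alpha_t(x)|^2\,dx,\label{eq:newton}\\
i\dot\alpha_t&=-\tfrac12\Delta\alpha_t+W^{X_t}\alpha_t,\qquad \alpha_t=1+\beta_t .\label{eq:field}
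\end{align}
Here $f^X(x):=f(x-X)$, $M>0$, $V$ is an external potential, and $\beta_t$ vanishes at infinity. The coupling constant has been absorbed in $W$. The Hamilton functional is
\begin{equation}\label{eq:H}
H=\frac{|P|^2}{2M}+V(X)+\frac12\int|\nabla\alpha|^2+\int W^X|\alpha|^2 .
\end{equation}
Three models of this family have been analyzed, all by perturbative methods.
\begin{itemize}
\item The \emph{B-model} is the weak-coupling limit, in which $W^{X_t}\alpha_t$ is replaced by $W^{X_t}$ and the force is linearized in $\beta$. For small localized data the particle stops \cite{FGS2}.
\item The \emph{C-model} is the full system \eqref{eq:newton}, \eqref{eq:field}. Egli and Gang \cite{EG} proved that the particle stops if $V=0$, the coupling is weak, and the data are small and localized. This is the closest earlier result.
\item The \emph{E-model} is the analogue of the B-model for a gas with a positive speed of sound; see \cite{EFGSS,FG1,FG2,Le}.
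\end{itemize}

Two predictions were made about the C-model. If $h:=-\frac12\Delta+W$ has no bound states or zero-energy resonances, the particle should come to rest at an equilibrium of $V$, surrounded by a static profile \cite{FGS1}. If $h$ has bound states, the system should be unstable and have ``run-away'' solutions \cite{FGS2}.

Our main result is that, in the first case, \emph{every} solution of finite energy satisfies
\[
P_t\to0,\qquad \nabla V(X_t)\to0,\qquad \alpha_t=\alpha_*^{X_t}+e^{it\Delta/2}\beta_++o(1).
\]
Here $\alpha_*$ is the zero-energy scattering solution of $h$, and the last statement is proved when the scattering length is non-zero. In the second case we prove that $P_t\to0$ unless the number of atoms near the particle is unbounded. We also exhibit potentials for which this number is unbounded on an open set of data.

The main difficulty is to classify the motions that emit no waves. The reduction to such motions follows the strategy of Komech, Spohn and Kunze \cite{KSK}, who conclude by dividing by the Fourier transform of a prescribed source. Our source $W^{X_t}\alpha_t$ contains the unknown field, so that step is not available. A similar obstacle arises when one excludes Floquet bound states in ionization problems \cite{CCL,CLT}; here the trajectory is not known to be periodic, or even bounded. We proceed in three steps.
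\begin{itemize}
\item[(i)] The source of a non-radiating motion is an entire function of the angle of rotation about the particle.
\item[(ii)] The Appell transformation turns the trajectory into a bounded curve in $\C^2$. If the motion is not uniform, polynomial approximation on this curve forces $\alpha=1$ outside the range of the potential. The approximation is modelled on Wermer's maximality theorem \cite{We}.
\item[(iii)] A moving potential cannot be invisible in this way. As in inverse scattering \cite{SU,No}, we use large complex momenta. They are controlled by a Carleman estimate with Gaussian weight, of the kind used in \cite{EKPV}.
\end{itemize}
Convergence in the energy norm is then obtained from the double Duhamel argument, see \cite{Tao}, and a bound on the distance the particle can travel.

The results are stated in Section \ref{sec:main}. Section \ref{sec:limit} reduces the problem to non-radiating motions, which are classified in Section \ref{sec:rigid}, the core of the paper. Section \ref{sec:field} treats the limiting field, and Section \ref{sec:proof} completes the proofs. The supporting propositions are proved in Appendices \ref{app:entire}--\ref{app:examples}.

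\section{The Main Theorems}\label{sec:main}
Let $\dot H^1\subset L^6(\R^3)$ be the completion of $C_c^\infty$ in the norm $\|\nabla\cdot\|_2$. By a \emph{solution} we mean one with arbitrary initial data $(X_0,P_0,\beta_0)\in\R^6\times\dot H^1$. Except in Proposition \ref{prop:examples}(2), we always assume the following.
\begin{itemize}
\item[(W)] $W$ is real, smooth, not identically zero, supported in $B:=\{|y|<R\}$, and of the form $W(y)=W_0(|y|)+y\cdot W_1(|y|)$.
\item[(V)] $V\in C^2(\R^3)$ is bounded below, and its first and second derivatives are bounded on each set $\{V\le c\}$.
\end{itemize}
The principal case is that of a spherically symmetric $W$, i.e.\ $W_1=0$. Both $V=0$ and confining potentials are allowed. We use two spectral conditions:
\begin{itemize}
\item[(N)] The equation $hg=0$ has no non-zero solution in $\dot H^1$.
\item[(S)] $Q(g):=\frac12\|\nabla g\|_2^2+\int W|g|^2>0$ for all non-zero $g\in\dot H^1$.
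\end{itemize}
Condition (N) says that zero is neither an eigenvalue nor a resonance of $h$. Let $\cB$ be the span of the $L^2$-eigenfunctions of $h$. There are no positive eigenvalues \cite{Ka}. So, under (N), $\cB$ is a finite-dimensional space of Schwartz functions on which $h<0$. Condition (S) means that (N) holds and $\cB=\{0\}$. It is satisfied by every $W\ge0$, however large.

Under (N) the Fredholm operator $h:\dot H^1\to\dot H^{-1}$ is invertible. We define
\begin{equation}\label{eq:splash}
\alpha_*:=1-h^{-1}W,\qquad 2\pi a:=\int W\alpha_*=\frac12\|\nabla\alpha_*\|_2^2+\int W\alpha_*^2 .
\end{equation}
Then $h\alpha_*=0$ and $\alpha_*=1-a/|y|+O(|y|^{-2})$, so $a$ is the scattering length. Under (S), $a\neq0$ if $W\ge0$, and also if $\int W\le0$. We write $U(t):=e^{it\Delta/2}$.

\begin{theorem}\label{thm:main}
Assume (S). Then every solution satisfies, as $t\to\infty$,
\[
P_t\to0,\qquad \nabla V(X_t)\to0,\qquad \alpha_t(X_t+\cdot)\to\alpha_*\ \text{ in }L^2_{\rm loc}.
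\]
If $a\neq0$, then $X_t=o(t^{2/3})$, and there is $\beta_+\in\dot H^1$ such that
\begin{equation}\label{eq:resolution}
\big\|\nabla\big(\alpha_t-\alpha_*^{X_t}-U(t)\beta_+\big)\big\|_2\to0 .
\end{equation}
\end{theorem}

If $V$ tends to infinity and has isolated critical points, it follows that $X_t$ converges to one of them. If $V=0$, then \eqref{eq:resolution} gives $H=2\pi a+\frac12\|\nabla\beta_+\|_2^2$: all the energy above that of the state of rest is radiated.

We say that a solution \emph{runs away} if
\[
\limsup_{t\to\infty}\int_{X_t+B}|\alpha_t|^2\,dx=\infty .
\]

\begin{theorem}\label{thm:dichotomy}
Without any spectral condition, every solution that does not run away satisfies $P_t\to0$. If (N) holds and $a\ne0$, then for such a solution $X_t=o(t^{2/3})$, and there are $\beta_+\in\dot H^1$ and a bounded family $b_t\in\cB$ such that
\[
\big\|\nabla\big(\alpha_t-(\alpha_*+b_t)^{X_t}-U(t)\beta_+\big)\big\|_2\to0 .
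\]
\end{theorem}

\begin{theorem}\label{thm:runaway}
Let $V=0$ and assume (N). Suppose that $\cB$ is spanned by one real, normalized eigenfunction $\phi$, with $h\phi=E\phi$, and that
\begin{equation}\label{eq:dipole}
\int\alpha_*\,\phi\,\nabla W\,dy\neq0 .
\end{equation}
Then every solution with $H<2\pi a$ runs away.
\end{theorem}

The data with $H<2\pi a$ form an open set. It contains $P_0=0$, $\alpha_0=(\alpha_*+\epsilon\phi)^{X_0}$ for every $\epsilon\ne0$, since these data have $H=2\pi a+E|\epsilon|^2$. Thus the state of rest is unstable.

The next proposition shows that \eqref{eq:dipole} can be satisfied, and that the restriction on the angular dependence in (W) cannot be dropped.

\begin{proposition}\label{prop:examples}\
\begin{itemize}
\item[(1)] Let $W$ be spherically symmetric, with (N) and $\dim\cB=1$. There is a function $W'=y_1f(|y|)\in C_c^\infty$ such that $W+\epsilon W'$ satisfies the hypotheses of Theorem \ref{thm:runaway} for all small $\epsilon\neq0$.
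\item[(2)] Let $V=0$ and $v\in\R^3\setminus\{0\}$. There are arbitrarily small non-zero potentials $W=W_0(|y|)+(v\cdot y)^2W_2(|y|)\in C_c^\infty$ satisfying (S) for which \eqref{eq:newton}, \eqref{eq:field} has a solution of finite energy with $X_t=vt$.
\end{itemize}
\end{proposition}

\begin{remark}
For small localized data, \cite{FGS2,EG} allow rapidly decaying $W$ and give an integrable decay rate for $P_t$. We require finite range and obtain no pointwise rate; for $V=0$ we do not claim that $X_t$ converges. We also leave open whether run-away occurs for exactly spherically symmetric $W$, for which \eqref{eq:dipole} fails.
\end{remark}

\section{Global Well-posedness, and Limiting Motions}\label{sec:limit}
We write $\langle f,g\rangle=\int\bar fg$, $\jt=(1+t^2)^{1/2}$, $v_t=\dot X_t$, and $\cS$ for the Schwartz space. Recall that
\begin{equation}\label{eq:disp}
\|U(t)f\|_\infty\le|2\pi t|^{-3/2}\|f\|_1 .
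\end{equation}
By density and Sobolev's inequality,
\begin{equation}\label{eq:L6}
\|U(t)g\|_6\to0\quad(|t|\to\infty),\qquad\text{uniformly on compact subsets of }\dot H^1 .
\end{equation}
Equation \eqref{eq:field} is understood in the form
\begin{equation}\label{eq:duhamel}
\beta_t=U(t)\beta_0-i\int_0^tU(t-s)S_s\,ds,\qquad S_s:=W^{X_s}\alpha_s .
\end{equation}

\begin{theorem}\label{thm:wp}
For all data there is a unique global solution, with $(X,P)\in C^1$ and $\beta\in C(\R;\dot H^1)$, and $H$ is conserved. If the solution does not run away, then $P_t$, $\dot P_t$, $V(X_t)$, $\|\nabla\beta_t\|_2$ and $\|S_t\|_{H^1}$ are bounded for $t\ge0$. Under (S) no solution runs away.
\end{theorem}
\begin{proof}
The force and the map $(X,\beta)\mapsto W^X(1+\beta)\in H^1$ are Lipschitz on bounded subsets of $\R^3\times\dot H^1$. Iteration gives a unique local solution. The function $U(-t)\beta_t$ is $C^1$ in $\dot H^1$, and $\alpha\in C(H^1_{\rm loc})\cap C^1(H^{-1}_{\rm loc})$. Hence
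\begin{align*}
\frac{d}{dt}\frac12\|\nabla\beta\|_2^2&=\Im\langle\nabla\beta,\nabla S\rangle,\\
\frac d{dt}\int W^X|\alpha|^2&=-\Im\langle\nabla\beta,\nabla S\rangle-v\cdot\int(\nabla W)^X|\alpha|^2,
\end{align*}
and $H$ is conserved. Since $\|S\|_{H^1}\le C(1+\|\nabla\beta\|_2)$, Gronwall's inequality bounds $\|\nabla\beta_t\|_2$ on finite intervals. Conservation of $H$ then bounds $P_t$, so the solution is global.

If the solution does not run away, the last term of \eqref{eq:H} is bounded, and so are the other three. The bound on $\dot P_t$ follows from (V). Finally, the form $\int W|g|^2$ is weakly sequentially continuous on $\dot H^1$. So $Q$ is coercive on each closed subspace on which it is positive definite. Under (S) this gives $H\ge c\|\nabla\beta\|_2^2-C$, which excludes run-away.
\end{proof}

Consider a solution that does not run away. By \eqref{eq:disp} and \eqref{eq:duhamel}, $U(-t)\beta_t$ converges weakly in $\dot H^1$ to a limit $\beta_+$, and
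\begin{equation}\label{eq:future}
\langle f,\beta_t-U(t)\beta_+\rangle=i\int_t^\infty\langle U(s-t)f,S_s\rangle\,ds,\qquad f\in\cS,\ t\ge0 .
\end{equation}

Let $\cC$ be the Banach space of bounded continuous maps $\R\to L^2(B)$. Functions on $B$ are extended by zero. Given a continuous path $X:\R\to\R^3$ and $\sigma\in\cC$, we call $S_t=\sigma_t(\cdot-X_t)$ a \emph{source along $X$} with \emph{profile} $\sigma$. Its \emph{field} is
\begin{equation}\label{eq:ret}
u_t:=-i\int_{-\infty}^tU(t-s)S_s\,ds\in L^2+L^\infty .
\end{equation}
The source is \emph{silent} if
\begin{equation}\label{eq:silent}
\int_\R\langle U(s)f,S_s\rangle\,ds=0\qquad\text{for all }f\in\cS .
\end{equation}
In that case also $u_t=i\int_t^\infty U(t-s)S_s\,ds$.

\begin{remark}\label{rem:compact}
Suppose that $i\dot u=-\frac12\Delta u+S$ and that $u_t(X_t+\cdot)$ stays in a compact subset of $\dot H^1$. By \eqref{eq:L6}, $\langle U(t)f,u_t\rangle\to0$ as $t\to\pm\infty$. Hence $S$ is silent and $u$ is its field.
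\end{remark}

A \emph{silent motion} is a pair $(X,u)$, defined for all $t\in\R$, such that
\begin{itemize}
\item $v=\dot X$ is bounded and Lipschitz;
\item $u_t$ is bounded in $\dot H^1$ and continuous in $L^2_{\rm loc}$;
\item the source $W^{X_t}(1+u_t)$ is silent and has field $u$.
\end{itemize}
Newton's equation is not part of this definition.

\begin{lemma}\label{lem:limit}
Suppose that a solution does not run away. Every sequence $t_n\to\infty$ has a subsequence along which
\[
X_{t_n+t}-X_{t_n}\to Y_t,\qquad \beta_{t_n+t}(X_{t_n}+\cdot)\to u_t,
\]
where $(Y,u)$ is a silent motion. The first limit holds in $C^1_{\rm loc}(\R)$. The second holds weakly in $\dot H^1$ for each $t$, and in $L^2_{\rm loc}$ locally uniformly in $t$.
\end{lemma}
\begin{proof}
The translated fields are bounded in $\dot H^1$, and their time derivatives are bounded in $H^{-1}_{\rm loc}$. The limits therefore exist by Theorem \ref{thm:wp}, compact embedding and the Arzel\`a--Ascoli theorem. The translated sources converge in $L^2$ at each time. Test \eqref{eq:duhamel} and \eqref{eq:future}, at time $t_n+t$, with $f^{X_{t_n}}$. The terms containing $\beta_0$ and $\beta_+$ tend to zero by \eqref{eq:L6}. The integrands are $O(\langle s\rangle^{-3/2})$ in the translated time $s$. By dominated convergence $u_t$ equals both the integral over the past and the integral over the future. This gives \eqref{eq:ret} and \eqref{eq:silent}.
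\end{proof}

\section{Rigidity of Silent Motions}\label{sec:rigid}
\begin{theorem}\label{thm:rigid}
In every silent motion, $X$ is constant.
\end{theorem}

We deduce this from three propositions. Fix an axis through the origin, let $\cR_\theta$ be the rotation about it by the angle $\theta$, and set $T_\theta g(y):=g(\cR_\theta^{-1}y)$. The matrix $\cR_\theta$ is an entire function of $\theta$. By (W), so is
\begin{equation}\label{eq:TW}
T_\theta W=W_0(|y|)+y\cdot\cR_\theta W_1(|y|),\qquad \|T_\theta W\|_\infty\le Ce^{|\Im\theta|}.
\end{equation}
We call $\sigma\in\cC$ \emph{angularly entire} if, for every axis, $\theta\mapsto T_\theta\sigma$ extends to an entire function with values in $\cC$.

\begin{proposition}\label{prop:entire}
Let $(X,u)$ be a silent motion and $\psi_t:=1+u_t(X_t+\cdot)$. Then $\psi|_B$ and $W\psi$ are angularly entire.
\end{proposition}

\begin{proposition}\label{prop:vanish}
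Let $X$ be continuous, with $|X_t|\le C\jt$, and suppose that $X$ is not an affine function of $t$. Let $S$ be a silent source along $X$ with angularly entire profile $\sigma$. Then its field $u_t$ is supported in $X_t+\overline B$ for every $t$, and
\[
\|u_t\|_2\le C_*R^2\|\sigma\|_{\cC},
\]
where $C_*$ is an absolute constant.
\end{proposition}

\begin{proposition}\label{prop:invisible}
Let $(X,u)$ be a silent motion in which $u_t$ is supported in $X_t+\overline B$ for every $t$. Then $X$ is constant.
\end{proposition}

These are proved in Appendices \ref{app:entire}, \ref{app:vanish} and \ref{app:invisible}. The idea behind Proposition \ref{prop:vanish} is as follows. A silent source annihilates all decaying free waves. Its exterior field vanishes if it also annihilates sufficiently many waves that grow at spatial infinity. For a uniformly moving source this need not happen, as a bound state shows. We prove that along any other path the growing waves can be approximated by decaying ones. The approximation uses waves that, up to a Gaussian factor, depend holomorphically on $x_1+ix_2$. A complex rotation makes the source look arbitrarily small in this variable.

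\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $X$ is not affine, the three propositions give a contradiction. Suppose that $\dot X=v$ is constant and non-zero. Let $w$ be a weak limit point in $\dot H^1$ of $T^{-1}\int_0^Tu_t(X_t+\cdot)\,dt$ as $T\to\infty$. Then
\[
\tfrac12\Delta w-iv\cdot\nabla w=W(1+w).
\]
Outside $\overline B$, the functions $e^{-iv\cdot y}\partial_jw$ are square integrable solutions of $(\Delta+|v|^2)g=0$. By Rellich's theorem \cite{Re} such solutions vanish. Hence $w\in L^6$ is supported in $\overline B$. By Remark \ref{rem:compact}, $(X,w^{X_t})$ is a silent motion, contrary to Proposition \ref{prop:invisible}.
\end{proof}

We shall also need a version for point sources. Let $\cS_0$ be the set of $f$ with $\hat f\in C_c^\infty(\R^3\setminus\{0\})$.

\begin{corollary}\label{cor:point}
Let $Y$ be continuous with $|Y_t|\le C\jt$. If $\int_\R(U(t)f)(Y_t)\,dt=0$ for all $f\in\cS_0$, then $Y$ is constant.
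\end{corollary}
\begin{proof}
If $f_\epsilon$ is a smooth cutoff of $f\in\cS$ to frequencies $|k|\le\epsilon$, then $\|U(t)f_\epsilon\|_\infty\le C\min(\epsilon^3,|t|^{-3/2})$. High-frequency cutoffs converge in $\cS$. So the hypothesis extends to all $f\in\cS$.

Suppose that $Y$ is not affine. Let $\chi_\epsilon$ be a standard radial mollifier of radius $\epsilon$. The source $\chi_\epsilon(\cdot-Y_t)$ is silent, and its profile is angularly entire. By Proposition \ref{prop:vanish} with $R=\epsilon$, its field satisfies $\|u^\epsilon_t\|_1\le C\epsilon^2$. But $(i\partial_t+\frac12\Delta)u^\epsilon$ tends to the non-zero distribution $\delta(x-Y_t)$, a contradiction.

If $Y_t=Y_0+vt$ with $v\ne0$, the integral is a non-zero multiple of $\int\hat f(k)e^{ik\cdot Y_0}\delta(\frac12|k|^2-k\cdot v)\,dk$. This does not vanish for all $f$.
\end{proof}

\section{The Limiting Field, and the Displacement of the Particle}\label{sec:field}
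For a source $S$ bounded in $H^1$, and $r=s'-s>0$, define
\[
K(s,s'):=\langle\nabla U(r)S_s,\nabla S_{s'}\rangle=-\langle\Delta U(r)S_s,S_{s'}\rangle .
\]
This function is bounded. The kernel of $\Delta U(r)$ is continuous and is at most $Cr^{-3/2}(r^{-1}+|x-x'|^2r^{-2})$. In particular, for fixed $s<s'$, $K(s,s')$ is continuous under $L^2$ convergence of sources with uniformly bounded supports. If the path satisfies
\begin{equation}\label{eq:twothirds}
|X_{s'}-X_s|\le C(1+|s'-s|)^{2/3},
\end{equation}
then
\begin{equation}\label{eq:Kbound}
|K(s,s')|\le C(1+s'-s)^{-13/6},
\end{equation}
which is integrable over $s<t<s'$. If, in addition, $S$ is silent and its field is bounded in $\dot H^1$, then
\begin{equation}\label{eq:double}
\|\nabla u_t\|_2^2=-\int_{-\infty}^t\int_t^\infty K(s,s')\,ds'\,ds .
\end{equation}
Indeed, the past and future integrals for $u_t$, truncated at a time $T$, equal $u_t-U(t-T)u_T$. They converge weakly in $\dot H^1$ to $u_t$ as $T\to-\infty$ and $T\to+\infty$, respectively. Take their scalar product and remove the truncations one after the other.

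\begin{proposition}\label{prop:static}
Assume (N). In a silent motion with $X\equiv0$, one has $1+u_t=\alpha_*+e^{-ith}b$ for some $b\in\cB$.
\end{proposition}
\begin{proof}
Duhamel's formula defines $e^{-ith}$ as a strongly continuous group on $\dot H^1$ preserving $Q$. The $L^2$-orthogonal projection $\Pi$ onto $\cB$ extends to $\dot H^1$ and commutes with this group. On $\ker\Pi$ we have $Q\ge0$, by the spectral theorem and density. If $Q(g)=0$ with $g\in\ker\Pi$, then $g$ is $Q$-orthogonal to both $\ker\Pi$ and $\cB$. Thus $hg=0$, and $g=0$ by (N). So $Q$ defines an equivalent Hilbert norm on $\ker\Pi$, in which the group is unitary.

The group has no eigenvector in $\ker\Pi$. Indeed, if $hg=\lambda g$ with $0\ne g\in\dot H^1$, then $\lambda\neq0$. Hence $g\in\dot H^1\cap\dot H^{-1}\subset L^2$, and $g\in\cB$.

Put $b:=\Pi(1+u_0-\alpha_*)$ and $g_t:=1+u_t-\alpha_*-e^{-ith}b$. Then $g_t=e^{-ith}g_0\in\ker\Pi$. By Remark \ref{rem:compact} and linearity, $Wg_t$ is a silent source with field $g_t$. Wiener's theorem \cite[Theorem XI.114]{RS} states that the Fourier transform of a continuous finite measure tends to zero in mean square. It yields times $t_n$ with $g_{t_n}\rightharpoonup0$. Then $Wg_{t_n+s}\to0$ in $L^2$ for every $s$. By \eqref{eq:Kbound}, \eqref{eq:double} and dominated convergence, $\|\nabla g_{t_n}\|_2\to0$. Since $Q$ is conserved, $g=0$.
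\end{proof}

To use \eqref{eq:Kbound} for the actual solution, we need more than $P_t\to0$.

\begin{proposition}\label{prop:displacement}
Assume (N) and $a\ne0$. A solution that does not run away satisfies \eqref{eq:twothirds} for $s,s'\ge0$, and $X_t=o(t^{2/3})$.
\end{proposition}

The proof is in Appendix \ref{app:displacement}. On large scales the particle acts as a point source of strength $2\pi a$. By Corollary \ref{cor:point} and scaling, a displacement $\lambda^{1/2}$ in time $\lambda$ radiates an energy of order $\lambda^{-1/2}$. These energies have a finite sum, and H\"older's inequality gives the exponent $2/3$.

\section{Proofs of the Main Results}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By Theorem \ref{thm:rigid}, every limit in Lemma \ref{lem:limit} has $Y\equiv0$. Hence $P_t\to0$.

Now assume (N) and $a\ne0$, so that Proposition \ref{prop:displacement} applies. Put $\gamma_t:=\beta_t-U(t)\beta_+$. From \eqref{eq:duhamel} and \eqref{eq:future}, as in the proof of \eqref{eq:double},
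\[
\|\nabla\gamma_t\|_2^2=\langle\nabla(\beta_0-\beta_+),\nabla U(-t)\gamma_t\rangle-\int_0^t\int_t^\infty K(s,s')\,ds'\,ds .
\]
The first term tends to zero, because $U(-t)\gamma_t\rightharpoonup0$. Let $t_n$ be a subsequence as in Lemma \ref{lem:limit}. By \eqref{eq:Kbound}, dominated convergence and \eqref{eq:double}, we get $\|\nabla\gamma_{t_n}\|_2\to\|\nabla u_0\|_2$. Also $\gamma_{t_n}(X_{t_n}+\cdot)\rightharpoonup u_0$, by \eqref{eq:L6}. The convergence is therefore strong. By Proposition \ref{prop:static}, $1+u_0\in\alpha_*+\cB$. Since every sequence of times has such a subsequence, the theorem follows with $b_t:=\Pi(\alpha_t(X_t+\cdot)-\alpha_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
No solution runs away, and $\cB=\{0\}$. So Theorem \ref{thm:dichotomy}, Lemma \ref{lem:limit} and Proposition \ref{prop:static} give every assertion except the one on $\nabla V$. Differentiating $h\alpha_*=0$ gives
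\begin{equation}\label{eq:diff}
h\nabla\alpha_*=-\alpha_*\nabla W .
\end{equation}
Multiply by $\alpha_*$ and apply Green's formula on a ball of radius $r$. The boundary terms are $O(r^{-1})$, so $\int\alpha_*^2\nabla W=0$. Thus the force exerted by the gas tends to zero. By (V), $P_{t+1}-P_t=-\nabla V(X_t)+o(1)$, whence $\nabla V(X_t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:runaway}]
Suppose that the solution does not run away, and take a limit as in Lemma \ref{lem:limit}. Then $Y\equiv0$ and $1+u_t=\alpha_*+ce^{-iEt}\phi$ for some $c\in\C$. Passing to the limit in the integrated form of \eqref{eq:newton}, we find for all $t$
\[
0=\int|1+u_t|^2\,\nabla W=\text{const}+2\Re(ce^{-iEt})\int\alpha_*\phi\,\nabla W .
\]
Since $E\neq0$, condition \eqref{eq:dipole} forces $c=0$. By weak lower semicontinuity and \eqref{eq:splash}, $H\ge2\pi a$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:entire}}\label{app:entire}
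Put $\bar v=\bar v(t,r):=(X_t-X_{t-r})/r$, which is bounded. The kernel of $U(r)$ is $(2\pi ir)^{-3/2}e^{i|x-x'|^2/2r}$. Hence \eqref{eq:ret} becomes the following identity in $L^2(B)$:
\[
\psi_t=1-i\int_0^\infty e^{ir|\bar v|^2/2}\,e^{i\bar v\cdot y}\,U(r)\,e^{-i\bar v\cdot y}\,W\psi_{t-r}\,dr .
\]
Split the integral at $r=\delta$ and apply $T_\theta$ with $\theta$ real. We obtain $T_\theta\psi=g_\theta+A_\theta T_\theta\psi$, where
\begin{align*}
(A_\theta f)_t&:=-i\int_0^\delta e^{ir|\bar v|^2/2}\,e^{i\cR_\theta\bar v\cdot y}\,U(r)\,e^{-i\cR_\theta\bar v\cdot y}\,(T_\theta W)f_{t-r}\,dr,\\
(g_\theta)_t(y)&:=1-i\int_\delta^\infty\!\!\int_B\frac{e^{i(|y|^2+|z|^2)/2r}}{(2\pi ir)^{3/2}}\,e^{-iy\cdot\cR_\theta z/r}\,(W\psi_{t-r})(y')\,dy'\,dr,
\end{align*}
and $z:=y'-r\bar v$. In the second integral $|z|/r\le R/\delta+\|v\|_\infty$. So $g_\theta$ is an entire $\cC$-valued function. The operator $A_\theta$ on $\cC$ is entire as well. Its norm is at most $C_m\delta$ for $|\Im\theta|<m$, because $U(r)$ is unitary and all the multipliers are bounded on $B$.

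Given $m$, choose $\delta<1/(2C_m)$. Then $(1-A_\theta)^{-1}g_\theta$ continues $T_\theta\psi|_B$ to the strip $|\Im\theta|<m$. Since $m$ is arbitrary, $\psi|_B$ is angularly entire. By \eqref{eq:TW}, so is $W\psi$. \qed

\section{Proof of Proposition \ref{prop:vanish}}\label{app:vanish}
\subsection{Test Functions}
Write $t+i=\jt e^{-i\tau}$, with $\tau\in(-\pi,0)$, and set
\[
\omega:=\frac{t-i}{t+i}=e^{2i\tau},\qquad \eta:=\frac x{\jt},\qquad \xi:=\frac x{t+i}=e^{i\tau}\eta .
\]
There is $L$ such that $|\eta|\le L$ on the support of $S$. Let
\[
f_0(t,x):=(t+i)^{-3/2}\exp\Big(-\frac{i\,x\cdot x}{2(t+i)}\Big).
\]
Direct differentiation gives two classical ways of solving $i\partial_tf=\frac12\Delta f$, the complex conjugate of the free equation. They are the Appell transformation and the lens transformation \cite{Ni}:
\begin{align}
f&=f_0\,F(\omega,\xi),&&\text{where } 4\partial_\omega F+\Delta_\xi F=0;\label{eq:appell}\\
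f&=\jt^{-3/2}e^{-it|\eta|^2/2}e^{iE\tau}\chi(\eta),&&\text{where }\Ho\chi=E\chi .\label{eq:lens}
\end{align}
Here $F$ is holomorphic and $\Ho:=\frac12(-\Delta+|\eta|^2)$.

Fix a positively oriented orthonormal frame, and write $z(x):=x_1+ix_2$ for $x\in\C^3$. For $G(\omega,z)$ holomorphic on $(\C\setminus\{0\})\times\C$, put
\[
F_G(\omega,\xi):=\sum_{n\ge0}\frac{(-4\xi_3^2)^n}{(2n)!}\,\partial_\omega^nG(\omega,z(\xi)),\qquad
\Lambda(G):=\iint S\,f_0F_G\,dx\,dt .
\]
By Cauchy's estimates and $(2n)!\ge n!^2$, for $|\omega|=1$ and $0<\delta<1$,
\begin{equation}\label{eq:cauchy}
|F_G(\omega,\xi)|\le e^{4|\xi_3|^2/\delta}\sup_{|\omega'-\omega|\le\delta}|G(\omega',z(\xi))| .
\end{equation}
Holomorphic functions of $z(\xi)$ are annihilated by $\partial_1^2+\partial_2^2$, so $F_G$ solves the equation in \eqref{eq:appell}. If $G$ is a polynomial, then $f_0F_G=\overline{U(t)f}$ for some $f\in\cS$, and $\Lambda(G)=0$ by \eqref{eq:silent}. By \eqref{eq:cauchy} and Taylor approximation,
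\begin{equation}\label{eq:entirezero}
\Lambda(G)=0\qquad\text{for every entire }G .
\end{equation}

Consider the bounded curve
\[
\Gamma:=\Big\{\Big(\omega(t),\frac{z(X_t)}{t+i}\Big):t\in\R\Big\}\subset\C^2 .
\]
Let $\Gamma_\delta$ be the union of the closed bidiscs of radius $\delta$ centered on $\Gamma$. We claim that, for $0<\delta<1$,
\begin{equation}\label{eq:carrier}
|\Lambda(G)|\le C_\delta\sup_{\Gamma_\delta}|G| .
\end{equation}
Use rotations about the third axis. For every entire function $\Phi$ on $\C^3$,
\[
\int_B\sigma_t(y)\Phi(y)\,dy=\int_B(T_\theta\sigma)_t(y)\,\Phi(\cR_\theta^{-1}y)\,dy .
\]
This holds for real $\theta$, and hence for complex $\theta$. Choose $e^{-i\theta}=\delta/R$. For $y\in B$, the points $y':=\cR_\theta^{-1}y$ lie in a bounded subset of $\C^3$, and $|z(y')|=|e^{-i\theta}z(y)|\le\delta$. Take $\Phi(y)=(f_0F_G)(t,X_t+y)$. At $x=X_t+y'$, the bound $|X_t|\le C\jt$ gives $|f_0|\le C_\delta\jt^{-3/2}$ and $|\xi_3|\le C_\delta$. Now \eqref{eq:cauchy} and integration in $t$ give \eqref{eq:carrier}.

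\subsection{Polynomial Approximation}
\begin{lemma}\label{lem:laurent}
For every frame, $\Lambda(\omega^jz^\ell)=0$ for all $j\in\Z$ and all integers $\ell\ge0$.
\end{lemma}
\begin{proof}
Regard $Z:=X_t/(1+t^2)$ as a function of $\omega$. It is real and continuous on the unit circle, with $Z(1)=0$. Let $Z_n\in\C^3$ be the mean of $\omega^nZ$ over the circle. Suppose that $Z_n=0$ for all $n\ge2$. Being real, $Z$ is then a combination of $1,\omega,\bar\omega$. So $X_t$ is a polynomial of degree at most two, and it is affine by its growth bound. This is excluded. Hence $Z_n\ne0$ for some $n\geq2$.

The quantity $z(Z_n)$ is a real-analytic function of the frame, not identically zero. The frames with $z(Z_n)\ne0$ are therefore dense. Since $\Lambda(\omega^jz^\ell)$ depends continuously on the frame, it suffices to consider these.

On $\Gamma$ we have $\omega^{n-1}(1-\omega)z=2i\omega^nz(Z)$. The right side is a continuous function on the circle with non-zero mean. Multiply it by a constant $c$ so that the mean becomes $-2$. By Fej\'er's theorem, a real continuous function of mean zero is a uniform limit of real parts of polynomials in $\omega$ vanishing at $0$. So there is such a polynomial $q$ for which
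\[
p(\omega,z):=c\,\omega^{n-1}(1-\omega)z+q(\omega)
\]
satisfies $\Re p\le-1$ on $\Gamma$. Then $\Re p\le-\frac12$ on $\Gamma_\delta$ for small $\delta$. Since $n\ge2$, the polynomial $p$ is divisible by $\omega$. For $j<0$ the functions
\[
\omega^jz^\ell(1-e^{Np})^{|j|}
\]
are therefore entire. As $N\to\infty$ they converge to $\omega^jz^\ell$ uniformly on $\Gamma_\delta$. The lemma follows from \eqref{eq:entirezero} and \eqref{eq:carrier}.
\end{proof}

\subsection{The Exterior Field is a Free Wave}
Define $\tilde u(\tau,\eta):=\jt^{3/2}e^{-it|\eta|^2/2}u_t(\jt\eta)$, and define $\tilde S$ in the same way. Then $\|\tilde S(\tau)\|_1\le C\jt^{-3/2}$. For $E\in\frac32+\Z$, put
\[
u_E:=\int_{-\pi}^0e^{iE\tau}\tilde u\,d\tau,\qquad s_E:=\int_\R e^{iE\tau}\tilde S\,dt .
\]
The $s_E$ are bounded in $L^1$ and supported in $|\eta|\le L$.

Let $\mathcal K$ be the completion of $L^2$ in the norm $\|\Ho^{-1}\cdot\|_2$. It contains $L^1$ continuously, since the domain of $\Ho$ embeds in $L^\infty$. Test \eqref{eq:ret} with the waves \eqref{eq:lens}, where $\chi$ is a Hermite function. This gives
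\[
e^{i\tau\Ho}\tilde u(\tau)=-i\int_{-\infty}^te^{i\tau(s)\Ho}\tilde S(\tau(s))\,ds\qquad\text{in }\mathcal K .
\]
So $\tilde u$ is bounded and continuous in $\mathcal K$. By \eqref{eq:silent} it tends to zero at both ends of $(-\pi,0)$. Integration by parts gives
\begin{equation}\label{eq:modes}
(E-\Ho)u_E=s_E .
\end{equation}
In particular $u_E=\Ho^{-1}(Eu_E-s_E)$ lies in $L^2$, and $\|u_E\|_2\le C(1+|E|)$.

For $G=\omega^jz^\ell$, the wave $f_0F_G$ has the form \eqref{eq:lens}, with
\[
E=\tfrac32+\ell+2j,\qquad \chi(\eta)=e^{-|\eta|^2/2}z(\eta)^\ell\kappa_j(\eta_3^2),
\]
where $\kappa_j$ is entire and $\kappa_j(0)=1$. Lemma \ref{lem:laurent} says that $\int s_E\chi=0$, and the same holds for all rotations of $\chi$. Averaging over rotations against a character, we see that $s_E$ annihilates the component of $\chi$ with angular momentum $\ell$.

The smooth solutions of $\Ho\chi=E\chi$ with angular momentum $\ell$ are the functions $\rho_{E,\ell}(|\eta|)Y(\eta)$. Here $Y$ is a homogeneous harmonic polynomial of degree $\ell$, and $\rho_{E,\ell}$ is the regular solution of the radial equation with $\rho_{E,\ell}(0)=1$. For our component, the Taylor term of degree $\ell$ shows that $Y=z(\eta)^\ell$. Its rotations span all such $Y$. Hence
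\[
\int s_E\,\rho_{E,\ell}Y\,d\eta=0\qquad\text{whenever }\ell\equiv E-\tfrac32\pmod 2 .
\]
Apply Green's formula to \eqref{eq:modes} and $\rho_{E,\ell}Y$ on balls of radius greater than $L$. It shows that the corresponding radial Wronskians vanish. So, in $|\eta|>L$, the component of $u_E$ with angular momentum $\ell$ has the form $\rho_{E,\ell}Y'$. If $Y'\ne0$, this function is square integrable at infinity. It is then an eigenfunction of $\Ho$, which requires $\ell\le E-\frac32$.

Thus the part of $u_E$ with parity $(-1)^{E-3/2}$ agrees in $|\eta|>L$ with some $g_E$ in the $L^2$-kernel of $\Ho-E$. This kernel has the same parity, and it is trivial for $E<\frac32$.

Every eigenfunction $g$ of $\Ho$ satisfies $\|g\|_2\le C_L\|g\|_{L^2(|\eta|>L)}$. Indeed, if $\|g\|_2=1$, the virial theorem and the bound $\||\eta|^2g\|_2\le C\|\Ho g\|_2$ give
\[
E=\int|\eta|^2|g|^2\le L^2+CE\,\|g\|_{L^2(|\eta|>L)} .
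\]
This settles $E\ge2L^2$. The remaining eigenfunctions lie in a finite-dimensional space of real-analytic functions.

Consequently $\|g_E\|_2\le C(1+|E|)$, and the series $\pi^{-1}\sum_Ee^{-iE\tau}g_E$ converges in the norm $\|\Ho^{-2}\cdot\|_2$, uniformly in $\tau$. The functions $e^{iE\tau}$ form an orthogonal basis of $L^2(-\pi,0)$ for $E\in\frac32+2\Z$, and also for $E\in\frac52+2\Z$. Comparing even and odd parts separately, we see that the series equals $\tilde u$ in $|\eta|>L$. Each of its terms is the lens transform of a free wave. We conclude that there is a tempered distribution $g$ with
\begin{equation}\label{eq:exterior}
u_t=U(t)g\qquad\text{in }|x|>L\jt .
\end{equation}

\subsection{The Free Wave Vanishes}
We use Holmgren's theorem in the following form \cite[Theorem 8.6.8]{Ho}. Let $\Omega_1\subset\Omega_2$ be open convex sets such that every characteristic hyperplane meeting $\Omega_2$ also meets $\Omega_1$. Then a distributional solution in $\Omega_2$ of the homogeneous constant-coefficient equation that vanishes in $\Omega_1$ vanishes in $\Omega_2$. For the Schr\"odinger equation the characteristic hyperplanes are $t=\text{const}$.

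Put $d_t:=u_t-U(t)g$. Let $D$ be an open half-space at positive distance from $X_{t_0}+\overline B$. For a short interval $I$ around $t_0$, $d$ solves the free equation in $I\times D$. By \eqref{eq:exterior} it vanishes in $I\times D'$ for a smaller half-space $D'$. So it vanishes in $I\times D$. Since $d_t$ is continuous in $\cS'$, it is supported in $X_t+\overline B$ for every $t$.

Choose $T$, an absolute multiple of $R^2$, so that $(2\pi T)^{-3/2}|2B|=\frac12$. We have
\[
U(T)d_t=d_{t+T}+i\int_t^{t+T}U(t+T-s)S_s\,ds .
\]
Convolve with a non-negative mollifier of radius $\epsilon<R$, so that $d_t$ becomes $d_t^\epsilon\in C_c^\infty(X_t+2B)$. Outside $X_{t+T}+2B$, the $L^2$ norm of $U(T)d_t^\epsilon$ is at most $T\|\sigma\|_\cC$. Inside this ball it is at most $\frac12\|d^\epsilon_t\|_2$, by \eqref{eq:disp}. By unitarity, and letting $\epsilon\to0$, we get $\|d_t\|_2\le2T\|\sigma\|_\cC$.

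So $d_t$ is bounded in $L^1$, and $\langle U(t)f,d_t\rangle\to0$ as $t\to-\infty$ for $f\in\cS$. The same holds for $u_t$, by \eqref{eq:ret}. Hence $g=0$ and $u=d$. \qed

\section{Proof of Proposition \ref{prop:invisible}}\label{app:invisible}
Put $w_t:=u_t(X_t+\cdot)$ and $\psi=1+w$. Fix an axis with unit vector $e$. By Proposition \ref{prop:entire}, $w_\theta:=T_\theta w$ is an entire $\cC$-valued function. It satisfies, in the sense of distributions on $\R^4$,
\begin{equation}\label{eq:rotated}
\cP w_\theta=T_\theta W,\qquad \cP:=i\partial_t+\tfrac12\Delta-i\zeta_t\cdot\nabla-T_\theta W,\qquad \zeta_t:=\cR_\theta v_t .
\end{equation}
This is the field equation for real $\theta$, and it extends to complex $\theta$ by analyticity.

Take $\theta=\pm i\log N$ with $N\ge2$, and write $\zeta=p+ib$ with $p,b$ real. Then $\zeta\cdot\zeta=|v|^2$, and
\[
|\dot p|+|\dot b|+|T_\theta W|\le CN,\qquad |b|=\tfrac12(N-N^{-1})\,|e\times v| .
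\]

\subsection{A Carleman Estimate}
\begin{lemma}\label{lem:carleman}
There is $C_0$ such that the following holds for all $N\ge2$ and $\mu\ge1$. If $g\in L^2(\R^4)$ is supported in $\R\times\overline B$ and $\cP g\in L^2$, then
\[
\iint e^{\mu|y|^2}\Big(\frac\mu2|\mu y-b|^2+\mu^2-C_0N^2\Big)|g|^2\le2\iint e^{\mu|y|^2}|\cP g|^2 .
\]
\end{lemma}
\begin{proof}
Mollification in $y$ commutes with $\cP+T_\theta W$. After enlarging the support slightly, we may therefore assume that all $y$-derivatives of $g$ and $\partial_tg$ are in $L^2$. Put $g=e^{ip\cdot y-\mu|y|^2/2}G$ and $m:=\mu y-b$. Since $\frac12\Delta-i\zeta\cdot\nabla=\frac12(\nabla-i\zeta)^2+\frac12|v|^2$, we have
\[
e^{-ip\cdot y+\mu|y|^2/2}\,\cP g=(\mathsf S+\mathsf A+q)G,
\]
where
\[
\mathsf S=i\partial_t+\tfrac12\Delta+\tfrac12|m|^2,\qquad \mathsf A=-m\cdot\nabla-\tfrac32\mu,\qquad q=\tfrac12|v|^2-\dot p\cdot y-T_\theta W .
\]
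The operator $\mathsf S$ is symmetric, $\mathsf A$ is antisymmetric, and $|q|\le CN$ on the support of $G$. Their commutator is $[\mathsf S,\mathsf A]=-\mu\Delta+\mu|m|^2+i\dot b\cdot\nabla$. With norms in $L^2(\R^4)$, it follows that
\[
\|(\mathsf S+\mathsf A)G\|^2\ge\langle G,[\mathsf S,\mathsf A]G\rangle\ge\frac\mu2\|\nabla G\|^2+\mu\|mG\|^2-CN^2\|G\|^2 .
\]
Finally, $3\mu\|G\|^2=-2\Re\langle mG,\nabla G\rangle\le\|\nabla G\|^2+\|mG\|^2$. Combining these estimates proves the lemma.
\end{proof}

\subsection{Spherical Symmetry of the Field}
Apply the lemma to $g=e^{-|t|}w_\theta$, with $\mu=(C_0+5)^{1/2}N$. Since $|\cP g|\le|g|+e^{-|t|}|T_\theta W|$, there is $C_1\ge1$ such that
\begin{equation}\label{eq:apriori}
\|e^{-|t|}w_\theta\|_{L^2(\R^4)}\le e^{C_1N}.
\end{equation}

Suppose that $v$ is not identically zero. After a time translation, $v_0\ne0$. Choose $e\perp v_0$. There are $c,d>0$, independent of $N$, such that $|b_t|\ge cN$ for $|t|\le2d$. Put $A:=C_1/d$ and
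\[
\chi(t):=\big(e^{-AN(|t|-d)_+}-e^{-C_1N}\big)_+ .
\]
This function is supported in $|t|\le2d$ and is at least $\frac12$ for $|t|\le d$. It satisfies $|\chi'|\le AN(\chi+e^{-C_1N})$. By \eqref{eq:rotated} and \eqref{eq:apriori},
\[
|\cP(\chi w_\theta)|\le AN|\chi w_\theta|+r_N,\qquad \|r_N\|_{L^2(\R^4)}\le CN,
\]
with $r_N$ supported in $\R\times\overline B$. Now fix $\mu\ge1$, independent of $N$, with $\mu c^2/8\ge C_0+4A^2+1$. For $N\ge2\mu R/c$ we have $|\mu y-b|\ge cN/2$ on the support of $\chi w_\theta$. Lemma \ref{lem:carleman} then gives
\[
N^2\|\chi w_\theta\|^2\le4e^{\mu R^2}\|r_N\|^2\le CN^2 .
\]
The norm of $w_\theta$ in $L^2((-d,d)\times B)$ depends only on $\Im\theta$, and we have shown that it is bounded. By Liouville's theorem, $w_\theta$ is independent of $\theta$ for $|t|<d$. Apply this to two orthogonal axes perpendicular to $v_0$. Their rotations generate $SO(3)$, so $\psi_t$ is spherically symmetric for $t$ near $0$.

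For these $t$, the odd part of \eqref{eq:rotated} at $\theta=0$ reads $-iv\cdot\nabla\psi=(y\cdot W_1)\psi$. Hence $v\cdot\nabla|\psi|^2=0$. Since $v\ne0$ and $\psi=1$ outside $B$, we get $|\psi|=1$. The continuity equation
\[
\partial_t|\psi|^2+\operatorname{div}\big(\Im(\bar\psi\nabla\psi)-v|\psi|^2\big)=0
\]
holds because $\psi\in L^\infty_tH^1_{\rm loc}$ and $\partial_t\psi\in L^\infty_tH^{-1}_{\rm loc}$. It shows that $\Im(\bar\psi\nabla\psi)=-i\bar\psi\nabla\psi$ is divergence free. This vector field is radial and compactly supported, so it vanishes. Thus $w=0$ for $t$ near $0$, and \eqref{eq:rotated} gives $W=0$, contrary to (W). \qed

\section{Proof of Proposition \ref{prop:displacement}}\label{app:displacement}
By Lemma \ref{lem:limit} and Theorem \ref{thm:rigid}, $v_t\to0$. Let $\sigma_t=S_t(X_t+\cdot)$ and $q(t):=\int\sigma_t\,dy$. By Proposition \ref{prop:static}, every limit of late translates of $q$ equals $2\pi a+\int We^{-ith}b$, with $b$ in a fixed bounded subset of $\cB$. The eigenvalues of $h$ are non-zero, so
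\begin{equation}\label{eq:mean}
\lim_{T\to\infty}\limsup_{t\to\infty}\Big|\frac1T\int_t^{t+T}q(s)\,ds-2\pi a\Big|=0 .
\end{equation}

\subsection{Test Functions and Stopping Times}
Let $g^*$ denote the uncentered maximal function of $g$ on $\R$. By the Hardy--Littlewood inequality, we can fix $A$ such that
\begin{equation}\label{eq:HL}
\int(g^*)^{3/2}\le\tfrac12A^{3/2}\int|g|^{3/2}\qquad\text{for all }g .
\end{equation}
Let $\mathcal Y$ be the set of paths $Y:\R\to\R^3$ with $Y_0=0$, $|Y_{-1}|=1$, and
\[
|Y_s-Y_{s'}|^2\le(2+2Ar)|s-s'|\qquad\text{whenever }r\ge1\text{ and }|s|,|s'|\le r .
\]
These paths are non-constant and grow at most linearly. The set $\mathcal Y$ is compact under locally uniform convergence, and $Y\mapsto\int(U(s)f)(Y_s)\,ds$ is continuous for $f\in\cS$. By Corollary \ref{cor:point}, there are finitely many $f_j\in\cS_0$ such that
\begin{equation}\label{eq:detect}
\max_j\Big|\int_\R(U(s)f_j)(Y_s)\,ds\Big|\ge1\qquad\text{for all }Y\in\mathcal Y .
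\end{equation}
Choose $r_0\ge1$ such that, for all $j$,
\begin{equation}\label{eq:tail}
\Big(2\pi|a|+\sup_{t\ge0}\|S_t\|_1\Big)\int_{|s|>r_0}\|U(s)f_j\|_\infty\,ds\le|a| .
\end{equation}

Let $t_0$ be large, to be fixed below. Given $t_{n-1}$, let $t_n$ be the least $t$ such that $|X_t-X_s|^2=t-s$ for some $s\in[t_{n-1},t)$. Denote one such $s$ by $t_n-\lambda_n$, and put $J_n:=[t_n-\lambda_n,t_n]$. Every such pair satisfies $t-s\ge(\sup_{[t_0,\infty)}|v|)^{-2}$. So the least $t$ exists whenever there is a pair, and all $\lambda_n$ are large when $t_0$ is large. In particular we may assume $\lambda_n\ge1$. If there is no such pair, the sequence ends.

By continuity, $|X_t-X_s|^2\le|t-s|$ on each interval $[t_{n-1},t_n]$, and also after the last stopping time if there is one. By the Cauchy--Schwarz inequality, for $t_0\le s<t$,
\begin{equation}\label{eq:count}
|X_t-X_s|^2\le(m+1)(t-s)\qquad\text{if $(s,t)$ contains $m$ stopping times.}
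\end{equation}

\begin{lemma}\label{lem:sum}
If $t_0$ is large enough, then $\sum_n\lambda_n^{-1/2}<\infty$.
\end{lemma}

The lemma implies the proposition. Indeed, for $t_0\le s<t$, H\"older's inequality and $t_n-t_{n-1}\ge\lambda_n$ give
\begin{align*}
|X_t-X_s|&\le2(t-s)^{1/2}+\sum_{[t_{n-1},t_n]\subset[s,t]}(t_n-t_{n-1})^{1/2}\\
&\le2(t-s)^{1/2}+(t-s)^{2/3}\Big(\sum_{t_n>s}\lambda_n^{-1/2}\Big)^{1/3}.
\end{align*}
The last sum is bounded and tends to zero as $s\to\infty$. The interval $[0,t_0]$ contributes only a constant.

\subsection{Proof of Lemma \ref{lem:sum}}
Fix $N$ such that $t_N$ exists, and put $\Sigma:=\sum_{n=1}^N\lambda_n^{-1/2}$ and $I_n(r):=[t_n-r\lambda_n,t_n+r\lambda_n]$. We divide the indices $1\le n\le N$ into three classes.

(1) \emph{$I_n(r_0)$ is not contained in $(t_0,t_N)$.} The times $t_n$ in this class with $2^k\le\lambda_n<2^{k+1}$ are $2^k$-separated. They lie within $2^{k+1}r_0$ of $t_0$ or $t_N$, so there are at most $Cr_0$ of them. Summing over $k\ge0$, this class contributes at most $Cr_0$ to $\Sigma$.

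(2) \emph{$n$ is not in the first class, and $I_n(r)$ contains more than $1+2Ar$ stopping times for some $r\in[1,r_0]$.} Put $g:=\sum_{m\le N}\lambda_m^{-1}1_{J_m}$, so that $\int g^{3/2}=\Sigma$. Every $t_m\in I_n(r)$ except possibly the first has $J_m\subset I_n(r)$. Hence the mean of $g$ over $I_n(r)$ exceeds $A/\lambda_n$, and $g^*\geq Ag$ almost everywhere on $J_n$. By \eqref{eq:HL}, this class contributes at most $\Sigma/2$.

(3) \emph{The remaining indices.} Define $Y^n_s:=\lambda_n^{-1/2}(X_{t_n+\lambda_ns}-X_{t_n})$. Let $\tilde Y^n$ be the continuous path that equals $Y^n$ on $[-r_0,r_0]$ and is constant on each side of this interval. By \eqref{eq:count}, $\tilde Y^n\in\mathcal Y$. Put
\[
f_{j,n}:=U(-t_n)\Big[\lambda_n^{-5/4}f_j\big(\lambda_n^{-1/2}(\cdot-X_{t_n})\big)\Big].
\]
By \eqref{eq:future} at $t=0$,
\[
i\lambda_n^{1/4}\langle f_{j,n},\beta_+-\beta_0\rangle=\int_{-t_n/\lambda_n}^\infty\int_B\overline{(U(s)f_j)(Y^n_s+\lambda_n^{-1/2}y)}\;\sigma_{t_n+\lambda_ns}(y)\,dy\,ds .
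\]
We compare the right side with $2\pi a\int_\R\varphi(s)\,ds$, where $\varphi(s):=\overline{(U(s)f_j)(\tilde Y^n_s)}$. The region $|s|>r_0$ contributes at most $|a|$ to the difference, by \eqref{eq:tail}. The region $|s|\le r_0$ contributes
\[
\int_{-r_0}^{r_0}\varphi(s)\big(q(t_n+\lambda_ns)-2\pi a\big)\,ds+O(\lambda_n^{-1/2}).
\]
The functions $\varphi$ belong to a bounded equicontinuous family that does not depend on $t_0$, $n$ or $N$. Divide $[-r_0,r_0]$ into intervals of length $T/\lambda_n$ and use \eqref{eq:mean}. Taking first $T$ and then $t_0$ large, we make this contribution at most $|a|$, uniformly in $n$ and $N$. This fixes $t_0$. By \eqref{eq:detect},
\begin{equation}\label{eq:lower}
a^2\lambda_n^{-1/2}\le\sum_j|\langle f_{j,n},\beta_+-\beta_0\rangle|^2 .
\end{equation}

Fix $j$. Since $f_j\in\cS_0$, the scalar product of $f_{j,n}$ and $f_{j,m}$ in $\dot H^{-1}$ vanishes unless $C^{-1}\le\lambda_m/\lambda_n\le C$. In that case it is at most $C(1+|t_n-t_m|/\lambda_n)^{-3/2}$, by scaling and \eqref{eq:disp}. The corresponding $t_m$ are $C^{-1}\lambda_n$-separated. By Schur's test the Gram matrix is bounded on $\ell^2$, so
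\[
\sum_n|\langle f_{j,n},\beta_+-\beta_0\rangle|^2\le C\|\nabla(\beta_+-\beta_0)\|_2^2 .
\]
By \eqref{eq:lower}, the third class contributes a bounded amount to $\Sigma$.

Altogether $\Sigma\le\Sigma/2+C$, with $C$ independent of $N$. \qed

\section{Proof of Proposition \ref{prop:examples}}\label{app:examples}
\subsection{Potentials with Run-Away Solutions}
By \eqref{eq:diff}, $\int\alpha_*\phi\,\partial_1W=-ED$, where $D:=\langle\phi,\partial_1\alpha_*\rangle$. For spherically symmetric $W$, the functions $\alpha_*$ and $\phi$ are radial, we may take $\phi>0$, and $D=0$.

Replace $W$ by $W+\epsilon W'$, with $W'=y_1f(|y|)\in C_c^\infty$. For small $\epsilon$ the form $Q$ remains non-degenerate with one negative direction. So (N) and $\dim\cB=1$ persist. At $\epsilon=0$ the derivative of $E$ vanishes by parity. The derivatives of $\alpha_*$ in $\dot H^1$ and of $\phi$ in $L^2$ are $-h^{-1}W'\alpha_*$ and $-(h-E)^{-1}W'\phi$, where $h-E$ is inverted on odd functions. Therefore
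\[
\frac{dD}{d\epsilon}\Big|_{\epsilon=0}=\int W'J,\qquad J:=\alpha_*\,h^{-1}\partial_1\phi-\phi\,(h-E)^{-1}\partial_1\alpha_* .
\]
The function $J$ is real and smooth, and it is $y_1$ times a radial function.

We claim that $J\not\equiv0$. Outside $B$, $\phi$ is a positive multiple of $e^{-\kappa|y|}/|y|$ with $\kappa^2=-2E$, and
\[
h^{-1}\partial_1\phi=E^{-1}\partial_1\phi+c\,y_1|y|^{-3}
\]
for some constant $c$. Whether or not $c=0$, the first term of $J$ is at least a positive multiple of $\phi$ in absolute value, far out on the $y_1$-axis. The second term is $o(\phi)$, because $(h-E)^{-1}\partial_1\alpha_*\in H^2$ tends to zero at infinity. This proves the claim.

Take $W'=\chi J$, where $\chi\ge0$ is a radial cutoff with $\chi J\not\equiv0$, and enlarge $R$ if necessary. Then $dD/d\epsilon>0$ at $\epsilon=0$, and \eqref{eq:dipole} holds for small $\epsilon\neq0$. \qed

\subsection{Potentials without Friction}
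We use a smooth version of the neutral coated sphere of Hashin and Shtrikman \cite{HS}. Let $r=|y|$ and $k(r):=1+\epsilon\chi(r)$, where $0\ne\chi\in C_c^\infty((1,2))$ is real and $\epsilon\ne0$ is small. Put $\vartheta:=k(r)\,v\cdot y$, and define $\rho(r)>0$ by
\[
\frac{\rho'}{\rho}=-\frac{rk''+4k'}{rk'+k},\qquad \rho=1\ \text{ for }r\ge2 .
\]
Then $\rho$ is constant for $r\le1$, and $\operatorname{div}(\rho\nabla\vartheta)=0$. Set
\[
W:=\frac12\Big(|v|^2-|\nabla\vartheta|^2+\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big),\qquad \psi:=\sqrt\rho\;e^{i(v\cdot y-\vartheta)} .
\]
The potential $W$ has the stated form, is supported in $1\le r\le2$, and is $O(\epsilon)$ with all its derivatives. So (S) holds. Direct computation gives
\[
-\tfrac12\Delta\psi+iv\cdot\nabla\psi+W\psi=0,\qquad \psi=1\ \text{ for }r\ge2 .
\]
Hence $X_t=vt$ and $\alpha_t=\psi(\cdot-vt)$ solve \eqref{eq:field} and have finite energy. The force $\int\rho\,\nabla W$ vanishes because $\rho$ and $W$ are even, so \eqref{eq:newton} holds too. Finally $W\not\equiv0$, since otherwise $\psi-1$ would be a non-zero, compactly supported solution of an equation with constant coefficients. \qed

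\begin{thebibliography}{99}
\bibitem{BD} L. Bruneau and S. De Bi\`evre, A Hamiltonian model for linear friction in a homogeneous medium, \emph{Comm. Math. Phys.} 229 (2002).
\bibitem{CMP} S. Caprino, C. Marchioro and M. Pulvirenti, Approach to equilibrium in a microscopic model of friction, \emph{Comm. Math. Phys.} 264 (2006).
\bibitem{CCL} O. Costin, R. D. Costin and J. L. Lebowitz, Time asymptotics of the Schr\"odinger wave function in time-periodic potentials, arXiv:math-ph/0608030.
\bibitem{CLT} O. Costin, J. L. Lebowitz and S. Tanveer, Ionization of Coulomb systems in $\R^3$ by time periodic forcings of arbitrary size, arXiv:math/0611818.
\bibitem{EFGSS} D. Egli, J. Fr\"ohlich, Z. Gang, A. Shao and I. M. Sigal, Hamiltonian dynamics of a particle interacting with a wave field, arXiv:1211.6154.
\bibitem{EG} D. Egli and Z. Gang, Some Hamiltonian models of friction II, \emph{J. Math. Phys.} 53 (2012); arXiv:1108.5545.
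\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, Hardy's uncertainty principle, convexity and Schr\"odinger evolutions, \emph{J. Eur. Math. Soc.} 10 (2008).
\bibitem{FG1} J. Fr\"ohlich and Z. Gang, Ballistic motion of a tracer particle coupled to a Bose gas, arXiv:1302.0429.
\bibitem{FG2} J. Fr\"ohlich and Z. Gang, Emission of Cherenkov radiation as a mechanism for Hamiltonian friction, arXiv:1311.6377.
\bibitem{FGS1} J. Fr\"ohlich, Z. Gang and A. Soffer, Some Hamiltonian models of friction, \emph{J. Math. Phys.} 52 (2011); arXiv:1011.1283.
\bibitem{FGS2} J. Fr\"ohlich, Z. Gang and A. Soffer, Friction in a model of Hamiltonian dynamics, \emph{Comm. Math. Phys.} 315 (2012); arXiv:1110.6550.
\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, \emph{J. Appl. Phys.} 33 (1962).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
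\bibitem{Ka} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, \emph{Comm. Pure Appl. Math.} 12 (1959).
\bibitem{KSK} A. Komech, H. Spohn and M. Kunze, Long-time asymptotics for a classical particle interacting with a scalar wave field, \emph{Comm. Partial Differential Equations} 22 (1997).
\bibitem{Le} T. L\'eger, Scattering for a particle interacting with a Bose gas, arXiv:1902.03012.
\bibitem{Ni} U. Niederer, The maximal kinematical invariance group of the harmonic oscillator, \emph{Helv. Phys. Acta} 46 (1973).
\bibitem{No} R. G. Novikov, A multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, \emph{Funct. Anal. Appl.} 22 (1988).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III}, Academic Press, 1979.
\bibitem{Re} F. Rellich, \"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten, \emph{Jber. Deutsch. Math.-Verein.} 53 (1943).
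\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987).
\bibitem{Tao} T. Tao, A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations, \emph{Dyn. Partial Differ. Equ.} 4 (2007).
\bibitem{We} J. Wermer, On algebras of continuous functions, \emph{Proc. Amer. Math. Soc.} 4 (1953).
\end{thebibliography}

\end{document}
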